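\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem_old}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title{The primitive element theorem for division algebras\\ of infinite dimension over the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Albert, a finite-dimensional central division algebra is generated by two elements.
We extend this to infinite dimension.
Let $D$ be a division algebra over an infinite field $k$ such that $D\otimes_k D^{\op}$ is noetherian of finite Krull dimension.
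If $D$ is infinite-dimensional over its centre, then two elements generate $D$ as a division algebra over $k$, however large the centre is.
This applies to the skew fields of enveloping algebras, polycyclic group algebras and iterated skew polynomial rings, and to their division subalgebras.
\end{abstract}

\section*{Introduction}

Throughout, $k$ is an infinite field. Algebras are associative with $1$, and modules are left modules.

Let $D$ be a division algebra over $k$ with centre $Z\supseteq k$.
For $S\subseteq D$ we write $k(S)$ for the smallest division subalgebra containing $S$.
The set $S$ \textit{generates} $D$ if $k(S)=D$.
Since $k(x)$ is commutative, a noncommutative $D$ needs at least two generators.

In finite dimension the primitive element theorem takes the following form, due to Albert (\cite{albert}); see also Kasch (\cite{kasch}).

\begin{theorem_old}
If $\dim_k D<\infty$ and $Z$ is separable over $k$, then $D=k(x,y)$ for some $x,y\in D$.
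\end{theorem_old}

\begin{remark}
For $Z=k$ one may take $x$ to be any noncentral element; see the introduction of \cite{nik}.
\end{remark}

In infinite dimension, finite generation alone gives no bound: the free skew field on $g$ letters cannot be generated by fewer than $g$ elements (\cite[\S5.8]{cohn}).
We work under the following finiteness condition, where Krull dimension is meant in the sense of Gabriel and Rentschler (\cite[Chapter 6]{mr}):
\begin{equation}\tag{N}
D\otimes_k D^{\op}\ \text{ is noetherian and has finite Krull dimension.}
\end{equation}
This ring is isomorphic to its opposite, so the side does not matter.
A commutative field satisfies (N) exactly when it is finitely generated over $k$ (\cite{vamos}).
The ring $D\otimes_kD^{\op}$ is a standard tool for measuring the size of a skew field (\cite{stafford83}, \cite{yz}).
Its noetherianity forces all division subalgebras of $D$ to be finitely generated (compare \cite{rsw}), but that argument does not control the number of generators.
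We know of no earlier general bound for this number when $\dim_ZD=\infty$.

We show that under (N) the number is always two.
In characteristic zero we also compute it for noncommutative $D$ with $\dim_ZD<\infty$, where it is unbounded.

\section*{Main results}

\begin{theorem}\label{th:main}
Let $D$ satisfy \textup{(N)} and $\dim_ZD=\infty$.
Then $D$ contains elements transcendental over $Z$, and for every such $x$ there is $y\in D$ with $D=k(x,y)$.
Moreover, $y$ can be chosen in any given subalgebra $A$ that generates $D$.
\end{theorem}

\begin{theorem}\label{th:any}
Let $D$ satisfy \textup{(N)} and $\dim_ZD=\infty$. Suppose that $Z=k$ and $\operatorname{char}k\neq2$.
Then for every $x\in D\setminus k$ there is $y\in D$ with $D=k(x,y)$.
\end{theorem}

Let $UD(n,g)$ be the division algebra generated over $k$ by $g$ generic $n\times n$ matrices.

\begin{theorem}\label{th:pi}
Let $\operatorname{char}k=0$, let $Z$ be finitely generated over $k$, and let $\dim_ZD=n^2$ with $2\leqslant n<\infty$.
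Then $D$ can be generated by $g\geqslant2$ elements if and only if $\trdeg_kZ\leqslant(g-1)n^2$ or $D\cong UD(n,g)$.
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $A$ be a domain that is a homomorphic image of one of the following algebras:
\begin{enumerate}
\item an $\mathbb N$-filtered algebra whose associated graded algebra is commutative and finitely generated, such as the enveloping algebra of a finite-dimensional Lie algebra;
\item the group algebra of a polycyclic-by-finite group;
\item an iterated skew polynomial algebra $k[x_1][x_2;\tau_2,\delta_2]\cdots[x_m;\tau_m,\delta_m]$, where the $\tau_i$ are automorphisms and all $\tau_i,\delta_i$ are $k$-linear.
\end{enumerate}
Let $D$ be a division subalgebra of the skew field of fractions of $A$.
If $D$ is infinite-dimensional over its centre, then it is generated over $k$ by two elements.
\end{corollary}

\begin{remark}
In characteristic zero the corollary covers the skew field of every nonabelian finite-dimensional Lie algebra $\mathfrak g$, and of every torsion-free polycyclic-by-finite group that is not abelian-by-finite.
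Indeed, the corresponding algebras are domains with no polynomial identity (\cite{latyshev}, \cite[Chapters 5 and 13]{passman}).
The algebra $U(\mathfrak g)$ itself needs at least $\dim\mathfrak g/[\mathfrak g,\mathfrak g]$ generators.

Infinite dimension over the centre is essential in Theorem~\ref{th:main}.
By Theorem~\ref{th:pi}, the quaternion algebra $\mathbb H(z_1,\ldots,z_t)$ needs at least $(t+3)/4$ generators over $\mathbb R$.
We do not know whether Theorem~\ref{th:main} holds for finite $k$, or for noetherian $D\otimes_kD^{\op}$ of infinite Krull dimension.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]

Put $R=D\otimes_kD^{\op}$.
We treat an $R$-module as a $D$-bimodule by the rule $(u\otimes v)m=umv$.
A \textit{derivation} into an $R$-module $N$ is a $k$-linear map $\delta\colon D\to N$ with $\delta(ab)=a\delta(b)+\delta(a)b$.
Its kernel is a division subalgebra, because $\delta(a^{-1})=-a^{-1}\delta(a)a^{-1}$.

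The map $d\colon D\to R$, $da=a\otimes1-1\otimes a$, is a derivation.
For a division subalgebra $F\subseteq D$ put $J_F=\sum_{a\in F}R\,da$.
The first lemma is standard (compare \cite{sweedler}, \cite{rsw}). It turns our problem into a linear one.

\begin{lemma}\label{lem:linear}
\textup{(a)} If $F=k(S)$, then $J_F=\sum_{s\in S}R\,ds$.

\textup{(b)} $F=\{a\in D\mid da\in J_F\}$.

\textup{(c)} Every division subalgebra of $D$ is finitely generated. Every maximal subfield of $D$ contains an element transcendental over $Z$.
\end{lemma}

\begin{proof}
(a) The kernel of the derivation $D\to R/\sum_{s\in S}R\,ds$ contains $S$, and therefore contains $F$.

(b) We have $R/J_F=D\otimes_FD$. If $a\notin F$, then $1$ and $a$ are part of a basis of $D$ as a right $F$-space. Hence $a\otimes1\neq1\otimes a$ in $D\otimes_FD$.

(c) By (b) and (N), division subalgebras satisfy the ascending chain condition, so they are finitely generated.
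A maximal subfield algebraic over $Z$ would thus be finite over $Z$. This would give $\dim_ZD<\infty$ (\cite[\S15]{lam}).
\end{proof}

So we need $y\in A$ such that $dy$ generates the module $J_D/J_{k(x)}$.
The next two lemmas produce a generator of a module inside a prescribed $k$-subspace.
Improving a candidate $p$ by means of the annihilator of $p$ is a familiar device in the theory of modules over Weyl algebras (\cite{stafford78}; see \cite{amp} for the cyclicity of torsion modules over those algebras).
Here we may only take $k$-linear combinations, since $d(A)$ is not a submodule.

A \textit{Serre class} is a nonempty class of finitely generated $R$-modules closed under submodules, quotients and extensions.

\begin{lemma}\label{lem:pencil}
Let $\ell$ be a function from a Serre class to $\mathbb Z_{\geqslant0}$ that is additive on short exact sequences.
Let $\alpha,\beta\colon X\to Y$ be homomorphisms between modules in this class.
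Then $\ell(\coker(\alpha+\lambda\beta))\leqslant\ell(\coker\alpha)$ for some nonzero $\lambda\in k$.
\end{lemma}

\begin{proof}
By additivity it is enough to prove the same inequality for kernels.
Put $c=\ell(\ker\alpha)$. Take distinct nonzero $\lambda_1,\ldots,\lambda_r\in k$ with $r>\ell(X)$, and put
$$E_i=\ker(\alpha+\lambda_i\beta),\qquad E=E_1\oplus\cdots\oplus E_r\quad\text{(external direct sum)}.$$
Let $\sigma\colon E\to X$ be summation, and let $\theta\colon E\to E$ act on $E_i$ as $-\lambda_i^{-1}$.
Then $\alpha\sigma\theta=\beta\sigma$.

Put $W_j=\ker\sigma\cap\ker\sigma\theta\cap\cdots\cap\ker\sigma\theta^{j-1}$.
The module $E/W_1$ embeds in $X$.
For $j\geqslant1$ the map $\sigma\theta^j$ embeds $W_j/W_{j+1}$ in $\ker\alpha$.
Also $W_r=0$, since a Vandermonde matrix is invertible. Hence
$$\ell(E_1)+\cdots+\ell(E_r)\leqslant\ell(X)+(r-1)c<r(c+1),$$
and $\ell(E_i)\leqslant c$ for some $i$.
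\end{proof}

Given a module $M$, call a left ideal of $R$ \textit{admissible} if it is the annihilator of a finite subset of $M$. In particular, $R$ is admissible.

\begin{lemma}\label{lem:cyclic}
Let $M$ be a finitely generated $R$-module, $P\subseteq M$ a $k$-subspace, and $\mathcal S$ a Serre class.
Suppose that $M/IP\in\mathcal S$ for every admissible $I$.
Then for every admissible $I$ there is $p\in P$ with $M/Ip\in\mathcal S$.
\end{lemma}

\begin{proof}
For $s\geqslant-1$ let $\mathcal S_s$ be the smallest Serre class containing $\mathcal S$ and all finitely generated modules of Krull dimension at most $s$. Thus $\mathcal S_{-1}=\mathcal S$.
We prove the following statement by descending induction on $s$:
\begin{equation}\tag{$H_s$}
\text{for every admissible $I$ there is $p\in P$ with $M/Ip\in\mathcal S_s$.}
\end{equation}
By (N), it holds for large $s$ with $p=0$.

Assume $(H_s)$ with $s\geqslant0$.
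By the definition of Krull dimension, a noetherian module of dimension at most $s$ becomes artinian in the quotient category by $\mathcal S_{s-1}$.
Hence every module in $\mathcal S_s$ has a finite length $\ell$ in that category.
The function $\ell$ is additive on $\mathcal S_s$ and vanishes exactly on $\mathcal S_{s-1}$.

Fix an admissible $I$. Among all $p\in P$ with $M/Ip\in\mathcal S_s$, choose one for which $\ell(M/Ip)$ is least.
Suppose that $\ell(M/Ip)>0$.
Call a submodule of $M$ \textit{useful} if its image in $M/Ip$ has positive length $\ell$.

The left ideal $I_1=I\cap\ann(p)$ is admissible, so $M/I_1P\in\mathcal S$ and $I_1P$ is useful.
Since $I_1P$ is a finite sum of modules $I_1q$ with $q\in P$, some $I_1q_0$ with $q_0\in P$ is useful.
Apply $(H_s)$ to $I_2=I_1\cap\ann(q_0)$ to get $q_1\in P$ with $M/I_2q_1\in\mathcal S_s$.
We have
$$I_1q_0\subseteq I_1q_1+I_1(q_0+q_1).$$
So for one choice of $q\in\{q_1,\ q_0+q_1\}$ the submodule $U=I_1q$ is useful.
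For either choice $U\supseteq I_2q=I_2q_1$. Therefore
$$Y=M/U\in\mathcal S_s,\qquad \ell\bigl(M/(Ip+U)\bigr)<\ell(M/Ip).$$

Let $X\subseteq Y\oplus Y$ be the image of $I$ under $r\mapsto(rp,rq)$, and let $\alpha,\beta\colon X\to Y$ be the two projections.
Then $\coker\alpha=M/(Ip+U)$.
For $\lambda\neq0$ we have $I(p+\lambda q)\supseteq I_1(p+\lambda q)=U$, so
$$\coker(\alpha+\lambda\beta)=M/I(p+\lambda q).$$
By Lemma~\ref{lem:pencil}, for some $\lambda\neq0$ this module has smaller length than $M/Ip$.
As $p+\lambda q\in P$, this contradicts the choice of $p$.
Hence $\ell(M/Ip)=0$, which is $(H_{s-1})$.
\end{proof}

We next choose the Serre class. Consider the subrings
$$C=Z\otimes_kZ\ \subseteq\ B=Z\otimes_kD^{\op}\ \subseteq\ R.$$
The ring $C$ is central in $R$, and $B$ commutes with $D\otimes1$.
Call a maximal ideal $\pp$ of $C$ \textit{finite} if the field $\Lambda=C/\pp$ is finite-dimensional over $1\otimes Z$. For such $\pp$ put
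$$\overline B=B/\pp B=\Lambda\otimes_ZD^{\op},\qquad
\overline R=R/\pp R=(D\otimes_Z\Lambda)\otimes_\Lambda\overline B.$$
Then $\overline B$ is a simple artinian subring of $\overline R$.
The ring $\overline R$ is noetherian, and it is simple because it is a tensor product of central simple $\Lambda$-algebras.
The kernel $\pp_0$ of the multiplication $C\to Z$ is finite. It annihilates the module $D$, and $R/\pp_0R=D\otimes_ZD^{\op}$.

Call a finitely generated module $X$ \textit{negligible} if $\pp X=X$ for every finite $\pp$.
When $Z=k$, only the zero module is negligible.

\begin{lemma}\label{lem:regular}
\textup{(a)} The negligible modules form a Serre class.

\textup{(b)} Let $K$ be a division subalgebra containing an element transcendental over $Z$.
Let $I$ be the annihilator of a finite subset of $J_D/J_K$, and let $\pp$ be finite.
Then $I$ contains an element whose image in $\overline R$ is regular, that is, not a zero divisor on either side.
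\end{lemma}

\begin{proof}
The ideal $\pp R$ is generated by finitely many central elements, so it has the Artin--Rees property (\cite[\S4.2]{mr}).
That is, for finitely generated modules $L'\subseteq L$ there is $e$ with $L'\cap\pp^eL\subseteq\pp L'$.
Thus $L'/\pp L'$ is a subquotient of $L/\pp^eL$.
Each $\pp^iL/\pp^{i+1}L$ is a quotient of a finite direct sum of copies of $L/\pp L$.
We conclude:
\begin{equation}\label{eq:ar}
\begin{gathered}
\text{if $X$ is a subquotient of $L$, then $X/\pp X$ has a finite filtration}\\
\text{whose factors are subquotients of $L/\pp L$.}
\end{gathered}
\end{equation}
So negligible modules are closed under subquotients. Closure under extensions is clear, and (a) follows.

For (b), let $z\in K$ be transcendental over $Z$.
The ring $R$ is free on each side over $Z(z)\otimes_kZ(z)$.
Hence $\overline R$ is free on each side over $(Z(z)\otimes_kZ(z))\otimes_C\Lambda$.
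The latter ring is a localization of the polynomial ring $\Lambda[z\otimes1,1\otimes z]$, so it is a domain in which $dz\neq0$.
It follows that $dz$ is regular in $\overline R$.

By Goldie's theorem the regular elements of $\overline R$ form an Ore set.
The modules that are torsion for this set are closed under subquotients and extensions, and $\overline R/\overline R\,dz$ is one of them.
The module $R/I$ embeds in some $(J_D/J_K)^m$, so it is a subquotient of $(R/R\,dz)^m$.
By \eqref{eq:ar}, the $\overline R$-module $R/(I+\pp R)$ is torsion.
The class of $1$ is therefore killed by a regular element, as required.
\end{proof}

\begin{lemma}\label{lem:detect}
If $F\neq D$ is a division subalgebra, then $X=J_D/J_F$ is not negligible.
\end{lemma}

\begin{proof}
Let $F'=k(F\cup Z)$.
If $F'\neq D$, then $J_D/J_{F'}$ is a nonzero quotient of $X$ by Lemma~\ref{lem:linear}.
It lies in $D\otimes_{F'}D$, so it is killed by $\pp_0$.

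Suppose that $F'=D$. Then the centre of $F$ is $Z'=F\cap Z$, and the simple ring $F\otimes_{Z'}Z$ embeds in $D$.
The field $Z$ is finitely generated over $Z'$ by Lemma~\ref{lem:linear}(c).
So $F\otimes_{Z'}Z$ is a noetherian domain, and its skew field of fractions is $D$.

If $Z$ is not algebraic over $Z'$, it has a nonzero $Z'$-linear derivation.
This extends to a derivation $\partial\colon D\to D$ vanishing on $F$.
The map $u\otimes v\mapsto\partial(u)v$ sends $(u\otimes v)\,da$ to $u\partial(a)v$.
It therefore induces a nonzero homomorphism $X\to D$, and $\pp_0X\neq X$.

Otherwise $Z$ is finite over $Z'$. Take a simple quotient $N$ of the nonzero module $X$, and put $\pp=\ann_C(N)$.
Since $X\subseteq D\otimes_FD$, the domain $C/\pp$ is a quotient of $Z\otimes_{Z'}Z$.
Thus $\pp$ is a finite maximal ideal, and $\pp X\neq X$.
\end{proof}

It remains to check the hypothesis of Lemma~\ref{lem:cyclic}.
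The module $D$ is simple over $D\otimes_kA^{\op}$. Its endomorphisms are the right multiplications by elements commuting with $A$, that is, by elements of $Z$.
Let $u_1,\ldots,u_r\in D$ be linearly independent over $Z$, and fix $i$.
Jacobson's density theorem gives finitely many $c_l\in D$ and $a_l\in A$ with
\begin{equation}\label{eq:density}
\sum_lc_lu_ia_l=1,\qquad \sum_lc_lu_ja_l=0\quad(j\neq i).
\end{equation}
The same holds with the two sides interchanged. It follows from \eqref{eq:density} that
\begin{equation}\label{eq:faithful}
\text{an element of $D\otimes_ZD^{\op}$ that kills the subset $A$ of $D$ is zero.}
\end{equation}

Every $T\in R$ can be written as
\begin{equation}\label{eq:T}
T=\sum_{j=1}^r(u_j\otimes1)v_j,\qquad v_j\in B,\quad u_1,\ldots,u_r\in D\ \text{linearly independent over }Z.
\end{equation}
The next lemma uses the elimination technique of the theory of differential and functional identities (\cite{kharchenko}, \cite{bcm}).

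\begin{lemma}\label{lem:identity}
Let $N$ be a simple $R$-module and $\delta\colon D\to N$ a nonzero derivation.
Let $T$ be as in \eqref{eq:T}, and suppose that some element of $\sum_jBv_j$ acts on $N$ as the identity.
If $T\delta(A)=0$, then $N\cong D$.
After identifying $N$ with $D$, there is $S\in R$ with $\delta(b)=S\cdot b$ for all $b\in A$.
\end{lemma}

\begin{proof}
Elements of $B$ act on $N$ by left $D$-linear maps. So for $a,b\in A$,
$$0=T\delta(ab)=\sum_jv_j\bigl(u_j\delta(a)b\bigr)+\sum_ju_ja\,v_j\bigl(\delta(b)\bigr).$$
Fix $i$ and take $c_l,a_l$ from \eqref{eq:density}. Put $a=a_l$, multiply on the left by $c_l$, and sum over $l$. This gives
$$v_i\bigl(\delta(b)\bigr)=-\sum_jv_j(n_{ij}b),\qquad n_{ij}=\sum_lc_lu_j\delta(a_l).$$
The ring $B$ is spanned by elements $z\otimes c$, and $(z\otimes c)(nb)=(zn)bc$.
By the assumption on the $v_j$, there are therefore $m_i\in N$ and $f_i\in D$ such that
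\begin{equation}\label{eq:elementary}
\delta(b)=\sum_im_ibf_i\qquad(b\in A).
\end{equation}

As $A$ generates $D$, we can fix $b\in A$ with $n=\delta(b)\neq0$. For all $a\in A$,
$$an=\delta(ab)-\delta(a)b=\sum_im_ia(bf_i-f_ib).$$
Expand the elements $bf_i-f_ib$ in a $Z$-basis of $D$. We obtain $an=\sum_jm'_jae_j$, where $m'_j\in N$ and the $e_j\in D$ are linearly independent over $Z$.
Not all $m'_j$ vanish, since $n\neq0$.
Computing $(ca)n=c(an)$ in two ways, we get
$$\sum_j(cm'_j-m'_jc)\,a\,e_j=0\qquad(a,c\in A).$$
By \eqref{eq:density} with the sides interchanged, each $m'_j$ commutes with $A$, and hence with $D$.
For $m'_j\neq0$ the map $u\mapsto um'_j$ is an isomorphism of simple modules $D\to N$.
The last assertion is now \eqref{eq:elementary}.
\end{proof}

Now we can finish. Elements transcendental over $Z$ exist by Lemma~\ref{lem:linear}(c). Let $x$ be one of them.
Put $M=J_D/J_{k(x)}$, and let $P$ be the image of $d(A)$ in $M$.
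We claim that $M/IP$ is negligible for every admissible $I$.

Suppose not. Then $M/IP$ has a simple quotient $N$ killed by some finite $\pp$.
The derivation $\delta\colon D\to N$ induced by $d$ is nonzero, because $d(D)$ generates $J_D$. It satisfies $I\delta(A)=0$.
By Lemma~\ref{lem:regular}(b) there is $T\in I$ whose image $\overline T\in\overline R$ is regular. Write $T$ as in \eqref{eq:T}.

A proper left ideal of the simple artinian ring $\overline B$ has a nonzero right annihilator.
Since $\overline T$ is regular, the images of the $v_j$ must generate $\overline B$ as a left ideal.
So Lemma~\ref{lem:identity} applies. It gives $N\cong D$, whence $\pp=\pp_0$, and it gives $S\in R$ with $\delta(b)=S\cdot b$ for $b\in A$.
The element $TS$ kills $A$, so $\overline T\,\overline S=0$ by \eqref{eq:faithful}.
Then $\overline S=0$, so $\delta$ vanishes on $A$ and therefore on $D$. This is impossible, and the claim follows.

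Apply Lemma~\ref{lem:cyclic} to the class of negligible modules, with $I=R$. We get $y\in A$ such that
$$J_D/(J_{k(x)}+R\,dy)=J_D/J_{k(x,y)}$$
is negligible. By Lemma~\ref{lem:detect}, $k(x,y)=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:any}]
We keep the notation above, with $A=D$. Now $R$ is simple and acts faithfully on $D$.
By Theorem~\ref{th:main} we may assume that $x$ is algebraic over $k$, with minimal polynomial $f$.

Put $\eta=dx$. Let $\pi\in R$ be the value of the polynomial $(f(s)-f(t))/(s-t)$ at $s=x\otimes1$, $t=1\otimes x$.
Then $\pi\neq0$ and $\eta\pi=\pi\eta=0$.
The element $\eta$ acts on $D$ by $a\mapsto[x,a]$.
So $\pi\cdot D$ is a nonzero left ideal of the centralizer of $x$, and hence is the whole centralizer.
By Lemma~\ref{lem:linear}(c), this centralizer contains an element $z$ transcendental over $k$.
Choose $y_0$ with $\pi\cdot y_0=z$.
If $y=y_0+[x,a]$ with $a\in D$, then $\pi\cdot y=z$, so $k(x,y)$ contains $K=k(x,z)$.

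Put $M=J_D/J_K$, and let $P\subseteq M$ consist of the classes of all $d[x,a]$ with $a\in D$.
We claim that $IP=M$ for every admissible $I$.
If not, take a simple quotient $N$ of $M/IP$ and the induced nonzero derivation $\delta\colon D\to N$.
Since $\delta(x)=0$, we have $\delta([x,a])=\eta\,\delta(a)$.
Lemma~\ref{lem:regular}(b) gives a regular $T\in I$. Then $T\eta\neq0$ and $T\eta\,\delta(D)=0$.

Here $B=D^{\op}$ is a division ring, so Lemma~\ref{lem:identity} applies to $T\eta$.
Thus we may take $N=D$, and $\delta$ is the action of some $S\in R$.
From $T\eta S=0$ we get $\eta S=0$, that is, $[x,\delta(D)]=0$.

This is excluded by a theorem of Herstein (\cite{herstein}), whose proof in our case is short.
Expanding $[x,\delta(ab)]=0$ gives $\delta(a)[x,b]+[x,a]\delta(b)=0$.
Replacing $b$ by $bc$ gives $\delta(a)b[x,c]+[x,a]b\delta(c)=0$ for all $b$. By faithfulness,
$$\delta(a)\otimes[x,c]+[x,a]\otimes\delta(c)=0\qquad(a,c\in D).$$
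Fix $c$ with $[x,c]\neq0$. Taking $a=c$ and using $\operatorname{char}k\neq2$, we find $\delta(c)=0$.
Then $\delta(a)=0$ for all $a$, a contradiction. So the claim holds.

Apply Lemma~\ref{lem:cyclic} with $\mathcal S=\{0\}$, taking for $I$ the annihilator of the class of $dy_0$ in $M$.
We get $a\in D$ with $J_K+I\,d[x,a]=J_D$.
For $y=y_0+[x,a]$ it follows that $J_K+I\,dy=J_D$.
Since $K\subseteq k(x,y)$, we have $J_{k(x,y)}=J_D$, and Lemma~\ref{lem:linear}(b) gives $k(x,y)=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pi}]
Put $t=\trdeg_kZ$ and $q=(g-1)n^2+1$. We use the following facts (\cite{formanek}, \cite[Chapters 8 and 13]{mr}).
The algebra $G$ generated by $g$ generic $n\times n$ matrices is a domain with skew field of fractions $UD(n,g)$.
The centre of $UD(n,g)$ is generated by traces of words in the generic matrices and has transcendence degree $q$.
The Gelfand--Kirillov dimension of a finitely generated PI domain is the transcendence degree of the centre of its skew field of fractions, and it drops in every proper quotient.

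Suppose that $D=k(a_1,\ldots,a_g)$. The subalgebra generated by the $a_i$ is a quotient of $G$ of Gelfand--Kirillov dimension $t$.
So either $t<q$, or this subalgebra is isomorphic to $G$ and $D\cong UD(n,g)$.

Conversely, $UD(n,g)$ has $g$ generators by definition. Let $t<q$.
We argue by general position, as one does when counting generators of Azumaya algebras (compare \cite{frw}).
Choose $t+1$ algebraically independent traces of words, and identify $D^g$ with $Z^m$, where $m=gn^2$.
The corresponding reduced traces form a dominant polynomial map $f\colon\mathbb A^m_Z\to\mathbb A^{t+1}_Z$.
Take an affine $k$-variety $X$ with $k(X)=Z$ such that $f$ has coefficients in $k[X]$.
Since $\operatorname{char}k=0$ and a matrix algebra has two generators, there is a nonzero $h\in k[X][w_1,\ldots,w_m]$ with two properties:
\begin{enumerate}
\item the matrix $\partial f/\partial w$ has rank $t+1$ wherever $h\neq0$ on $X\times\mathbb A^m$;
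\item every $a\in Z^m=D^g$ with $h(a)\neq0$ generates $D$ as a $Z$-algebra.
\end{enumerate}

Let $V\subseteq k[X]$ be a finite-dimensional subspace containing $1$ and a set of algebra generators.
Working over $\overline k$, consider the set $Y$ of triples $(a,p_1,p_2)\in V^m\times X\times X$ with
$$p_1\neq p_2,\qquad h(p_1,a(p_1))\neq0,\qquad f(p_1,a(p_1))=f(p_2,a(p_2)).$$
For $p_1\neq p_2$ the linear map $a\mapsto(a(p_1),a(p_2))$ is surjective.
By the first property of $h$, the fibre of $Y$ over $(p_1,p_2)$ has codimension at least $t+1$ in $V^m$.
Hence $\dim Y\leqslant\dim V^m+t-1$.

For a general $k$-point $a\in V^m$ we therefore have $h(a)\neq0$, and the fibre of $Y$ over $a$ has dimension less than $t$ (it is empty if $t=0$).
So $p\mapsto f(p,a(p))$ is injective on the $\overline k$-points of a dense open subset of $X$.
In characteristic zero this means that the coordinates of $f(a)$ generate $Z$ over $k$.

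Let $F$ be the division subalgebra generated by the $g$ components of $a\in D^g$, and let $Z'$ be its centre.
By the second property of $h$, we have $Z'\subseteq Z$ and $D=F\otimes_{Z'}Z$.
Reduced traces of elements of $F$ therefore lie in $Z'$. Thus $Z'=Z$ and $F=D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
If $H$ is an algebra of one of the three types, then $H\otimes_kH^{\op}$ is of the same type.
Algebras of these types are noetherian of finite Krull dimension (\cite[Chapters 1 and 6]{mr}), and both properties pass to quotients and Ore localizations.
Let $Q$ be the skew field of fractions of $A$. The ring $Q\otimes_kQ^{\op}$ is an Ore localization of $A\otimes_kA^{\op}$, so $Q$ satisfies (N).

For $D\subseteq Q$, the ring $Q\otimes_kQ^{\op}$ is a free right module over $D\otimes_kD^{\op}$.
Extension of left ideals therefore preserves strict inclusions, and $D$ satisfies (N) as well.
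Theorem~\ref{th:main} now applies.
\end{proof}

\end{document}
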